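\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\Vor}{Vorono\v{\i}}
\newcommand{\ch}{\mathbf{C}}
\newcommand{\qch}{\overline{\mathbf{C}}{}}
\newcommand{\xx}{{\mathbf x}}

\begin{document}

\title[Hecke operators by rounding]{Hecke operators and rounding in
self-adjoint homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a neat arithmetic group acting on a self-adjoint
homogeneous cone. Gunnells and McConnell proved that the Hecke operators
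on $H^i(\Gamma;\Z)$ can be computed in every degree by moving polyhedral
cycles into the \Vor\ complex. We give a short proof. Subdivide the cycle
barycentrically, and replace each point by the \Vor\ vertex at which it
has its largest coordinate. Both operations are equivariant chain maps
fixed in advance, so no choices depend on the cycle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $C$ be a self-adjoint homogeneous cone defined over $\Q$, and let
$\Gamma$ be a neat arithmetic group of automorphisms of $C$. Reduction
theory cuts $C$ into \emph{\Vor\ cones}, finite in number modulo $\Gamma$,
and these give a finite complex that computes $H^*(\Gamma;\Z)$. The Hecke
operators do not preserve this complex. To find their matrices, one has to
bring the Hecke image of a \Vor\ cycle back to a \Vor\ cycle.

Most methods for computing Hecke operators restrict the degree or the group.
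\begin{itemize}
\item Modular symbols \cite{manin,ar,rankone} reach only the top degree.
\item For $SL_n(\Z)$, Gunnells \cite{below} goes one degree lower, with an
algorithm that works in practice but is not proved there to terminate.
\item McConnell and MacPherson \cite{mm} reach all degrees for $GL_n$ over
a division algebra, by building a new cell complex for each operator.
\item Ellis \cite{ellis} uses contracting homotopies, with implementations
for $SL_2$.
\end{itemize}

\subsection{}
The theorem of Gunnells and McConnell \cite{gm} covers all self-adjoint
homogeneous cones and all degrees, with integral coefficients. It says
that a Hecke image can be converted algorithmically into a homologous
\Vor\ cycle, and that an oracle locating points in the \Vor\ decomposition
is enough to do this \cite[Theorems 4.4, 4.11, 5.12, 5.15]{gm}.\footnote{The
numbers refer to the version of November 1998.} We prove this as
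Theorem~\ref{main}, for all relative cycles and not only for Hecke images.
The \Vor\ cycle attached to $\xi$ is
\[
\xi^V=rB^m\xi\qquad(m\gg0),
\]
where $B$ is barycentric subdivision and $r$ \emph{rounds} each point to
the \Vor\ vertex with the largest coefficient.

Several parts of the original proof are then unnecessary:
\begin{itemize}
\item intersecting the cycle with the \Vor\ fan, and refining the result
equivariantly;
\item sufficiently fine decompositions, relative barycentric subdivision,
and the induction over skeleta that combines them;
\item choosing cusps equivariantly for each new cycle;
\item triangulating prisms equivariantly, and studying the \Vor\
polyhedron on boundary components.
\end{itemize}
In their place we use a recursive formula for a chain homotopy
(Lemma~\ref{homotopy}) and uniform continuity (Lemma~\ref{small}). From
reduction theory we quote only the existence of the \Vor\ decomposition.

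\subsection{}
The idea can be seen for $SL_2(\Z)$. Here $C$ consists of the
positive-definite symmetric $2\times2$ matrices. The \Vor\ vertices are
the matrices $q(u)=uu^t$ with $u\in\Z^2$ primitive, and modulo homotheties
the \Vor\ cones form the Farey tessellation. The segment from $q(1,0)$ to
$q(1,3)$ is not a Farey edge. Its midpoint is
\[
2\,q(0,1)+\tfrac12\,q(1,1)+\tfrac12\,q(1,2),
\]
written in terms of the Farey triangle containing it, so it rounds to
$q(0,1)$. One subdivision thus produces the path $q(1,0)$, $q(0,1)$,
$q(1,3)$, which consists of Farey edges.

It would not do to send each point to an arbitrary vertex of its triangle.
Points on opposite sides of the edge from $q(1,0)$ to $q(0,1)$, however
close together, could then go to the nonadjacent vertices $q(1,1)$ and
$q(1,-1)$. This is why the second algorithm of \cite{gm} coordinates its
choices among neighboring points. A largest coefficient, on the other hand,
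stays positive when the point moves a little. Nearby points therefore
round into a common cone without any coordination.

\subsection{}
The plan of subdividing a cycle and moving its vertices is due to Gunnells
\cite{rankone} and Gunnells--McConnell \cite{gm}, and iterated barycentric
subdivision already appears in \cite[Proposition 5.10]{gm}. Our tools are
classical: rounding is a form of simplicial approximation, and
Lemma~\ref{homotopy} is the acyclic carrier argument
\cite[\S\S13--17]{munkres}. The proof of Lemma~\ref{finite} is an argument
of Looijenga \cite[Lemma 3.7]{looijenga}. What we add is the observation
that one rounding map, defined on all rational points at once, does the
work of the constructions listed above.

\section{Background}

This section fixes the setting, which is that of \cite{ash,gm}.

\subsection{}
Let $V$ be a real vector space of dimension $N+1$ with a $\Q$-structure.
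Let $C\subset V$ be an open convex cone that is its own dual for a rational
scalar product. In particular its closure $\bar C$ contains no line. We
assume that the identity component $G$ of the linear automorphism group of
$C$ is defined over $\Q$ and acts transitively on $C$. The quotient
$X=C/\R^{>0}$ is a contractible $N$-manifold, and $G$ preserves its
orientation.

A \emph{boundary face} is a set $W=\bar C\cap\ker\ell$, where $\ell$ is a
nonzero linear form that is nonnegative on $C$. The union of the boundary
faces is $\bar C\smallsetminus C$. For $x_i\in\bar C$ and $t_i>0$, applying
$\ell$ shows that
\begin{equation}\label{face}
\textstyle\sum t_ix_i\in W\quad\Longleftrightarrow\quad
\text{every $x_i$ lies in $W$.}
\end{equation}
The \emph{rational boundary components} are $C$ and the relative interiors
of the faces with $\ell$ rational. The minimal nonzero ones, ordered by
inclusion of closures, are the \emph{cusps}.

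\subsection{}
Fix a lattice $L\subset V(\Q)$, and let $\Gamma$ have finite index in the
stabilizer of $L$ in $G(\Q)$. We assume $\Gamma$ is \emph{neat}: the
eigenvalues of each element generate a torsion-free group. It follows that
\begin{equation}\label{neat}
\text{if $\gamma\in\Gamma$ permutes a finite subset of $V$, it fixes that
subset pointwise.}
\end{equation}
Indeed, on the span of the subset $\gamma$ has finite order, so its
eigenvalues there are all $1$, and it is the identity there.

The group $\Gamma$ acts freely and properly on $X$. Hence
$Y=\Gamma\backslash X$ is an oriented manifold with
$H^*(Y;\Z)=H^*(\Gamma;\Z)$.

\subsection{}\label{hecke}
For $g\in G(\Q)$ put $\Gamma'=\Gamma\cap g^{-1}\Gamma g$. There are finite
coverings $s,t\colon\Gamma'\backslash X\to Y$ given by
$s(\Gamma'x)=\Gamma x$ and $t(\Gamma'x)=\Gamma gx$. The \emph{Hecke
operator} $T_g$ is the endomorphism $t_*s^*$ of $H^*(Y;\Z)$. Write
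$\Gamma=\coprod_j\Gamma'\gamma_j$ and $g_j=g\gamma_j$, so that
$\Gamma g\Gamma=\coprod_j\Gamma g_j$.

\section{Polyhedral Chains}

Here we describe the complexes on which the algorithm acts, and relate them
to $H^*(\Gamma;\Z)$.

\subsection{}
The \emph{\Vor\ polyhedron} $\Pi$ is the closed convex hull of the nonzero
points of $L$ that lie in cusps. The following theorem is due to \Vor\ for
quadratic forms and to Ash in general.

\begin{theorem}[{\cite[Ch.~II]{amrt}, \cite{ash}; see also
\cite[\S\S3, 4.1]{rankone}}]\label{reduction}
The cones over the bounded faces of $\Pi$ form a $\Gamma$-stable fan $\V_0$
of rational polyhedral cones in $\bar C$. This fan is finite modulo
$\Gamma$ and covers $C$. Each $\tau\in\V_0$ of dimension $N+1$ is the cone
over $\Pi\cap\{\ell_\tau=1\}$ for a unique rational linear form $\ell_\tau$
with $\ell_\tau\ge1$ on $\Pi$.
\end{theorem}

Let $\V$ be any $\Gamma$-stable fan obtained by cutting each cone of $\V_0$
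into finitely many rational simplicial cones. Its members are the
\emph{\Vor\ cones}. The \emph{vertices} of a cone are the primitive vectors
of $L$ on its extreme rays. Such a fan always exists: subdivide $\V_0$
barycentrically, using the sum of the vertices of each cone as its center.
The subdivisions without new rays used in \cite{gm} are also allowed.

\subsection{}
By a \emph{tuple} we mean a finite sequence $\xx=(x_0,\dots,x_k)$ of
nonzero rational points of $\bar C$, with repetitions permitted. Let
$\sigma(\xx)$ be the closed convex cone it generates.

\begin{lemma}\label{finite}
Each $\sigma(\xx)$ is covered by finitely many \Vor\ cones.
\end{lemma}

\begin{proof}
It suffices to cover it by finitely many cones of $\V_0$. After adding
entries and rescaling, we may assume that the $x_i$ span $V$ and lie in
$L$. Let $\tau$ run over the $(N+1)$-dimensional cones of $\V_0$. These
cover $C$ up to measure zero, so they cover a dense subset of
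$\sigma(\xx)$.

The forms $\ell_\tau$ are nonnegative on $\bar C$, because
$C\subset\R^{>0}\Pi$. They fall into finitely many $\Gamma$-orbits, so one
integer $D>0$ satisfies $D\ell_\tau(L)\subset\Z$ for all $\tau$. Thus the
vectors $(D\ell_\tau(x_i))_i$ lie in $\Z_{\ge0}^{k+1}$. By Dickson's lemma,
a subset of $\Z_{\ge0}^{k+1}$ has finitely many minimal elements in the
componentwise order. Hence there is a finite set $F$ of these cones such
that, for every $\tau$, some $\tau'\in F$ has $\ell_{\tau'}\le\ell_\tau$ on
$\sigma(\xx)$.

Take a nonzero $y\in\sigma(\xx)\cap\tau$, scaled so that $\ell_\tau(y)=1$.
Then $y\in\Pi$, so $1\le\ell_{\tau'}(y)\le\ell_\tau(y)=1$, and $y\in\tau'$.
The closed set $\bigcup_{\tau'\in F}\tau'$ therefore contains a dense
subset of $\sigma(\xx)$, and so all of it.
\end{proof}

\subsection{}
For $k\ge-1$, let $\ch^R_k$ be the free abelian group on the tuples of
length $k+1$, with boundary
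\[
\partial(x_0,\dots,x_k)=\sum_i(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_k).
\]
For a boundary face $W$, let $\ch_*(W)$ be the subcomplex spanned by the
tuples with all entries in $W$. Such tuples, including the empty one, are
said to be \emph{at infinity}. By \eqref{face}, $\xx$ is at infinity exactly
when $\sum x_i\notin C$.

Let $\qch^R_*$ be the quotient of $\ch^R_*$ by the tuples at infinity and
the differences $\gamma\xx-\xx$ with $\gamma\in\Gamma$. A \emph{relative
cycle} is a chain whose image in $\qch^R_*$ is a cycle. Two relative cycles
are \emph{homologous} if their images are. The formula
$T_g\xx=\sum_jg_j\xx$ induces a chain map on $\qch^R_*$, since the $g_j$
preserve $C$ and right multiplication by $\Gamma$ permutes the cosets
$\Gamma g_j$.

A tuple is \emph{\Vor} if its entries are vertices of a single \Vor\ cone,
and a chain is \Vor\ if all its terms are. The \Vor\ tuples span a
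subcomplex $\qch^V_*\subset\qch^R_*$, which is free of finite rank in each
degree.

\subsection{}
Modulo homotheties, the nonzero \Vor\ cones form a simplicial complex
$\tilde X$, to which we give the weak topology. By Lemma~\ref{finite}, each
tuple defines a continuous singular simplex $(t_i)\mapsto\sum t_ix_i$ in
$\tilde X$. Since each point of $C$ is interior to some $\sigma(\xx)$, the
lemma also shows that $X\subset\tilde X$ has its usual topology. By
\eqref{face}, its complement is a subcomplex.

By \eqref{neat}, the stabilizer of a simplex fixes it pointwise. Hence
$\tilde Y=\Gamma\backslash\tilde X$ is a finite CW complex, and
$\partial\tilde Y=\tilde Y\smallsetminus Y$ is a subcomplex. (In \cite{gm}
this space appears as a Satake compactification.) The homology of the pair
is the Borel--Moore homology of $Y$, so Poincar\'e duality
\cite[Ch.~V]{bredon} gives
\[
H_k(\tilde Y,\partial\tilde Y;\Z)\cong H^{N-k}(\Gamma;\Z).
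\]
Taking singular simplices defines a chain map from $\qch^R_*$ to the
singular complex of $(\tilde Y,\partial\tilde Y)$. We write $[\xi]$ for the
resulting class of a relative cycle $\xi$.

\begin{proposition}\label{dictionary}
The map $\xi\mapsto[\xi]$ induces an isomorphism
$H_k(\qch^V_*)\cong H^{N-k}(\Gamma;\Z)$. For every relative cycle $\xi$ we
have $[T_g\xi]=T_g[\xi]$.
\end{proposition}

\begin{proof}
Filter $\qch^V_*$ and the relative singular complex by the skeleta of
$\tilde Y$. On both sides, the homology of a graded piece is the direct sum
of the groups $H_*(\Delta,\partial\Delta)$, where $\Delta$ runs over
representatives of the simplices of the given dimension that meet $X$. It
is computed by ordered simplicial chains on one side and by singular chains
on the other, and the natural map between these is an isomorphism on
homology. The five lemma gives the first claim.

Under duality, $s^*$ replaces a simplex by the sum of its lifts, and $t_*$
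is the direct image. The lifts of $\xx$ are the $\gamma_j\xx$, and $t$
takes them to the $g_j\xx$. This gives the second claim.
\end{proof}

\begin{remark}
In \cite{gm} the cycle condition is imposed on the singular chain. For
\Vor\ chains this agrees with ours. Indeed, if two \Vor\ tuples not at
infinity give the same singular simplex in $\tilde Y$, then they are
$\Gamma$-equivalent, by uniqueness of lifts along $X\to Y$ on the open
simplex. So all the Hecke images considered in \cite{gm} are relative
cycles in our sense.
\end{remark}

\section{The Algorithm}

We define the two operators, state the algorithm, and then prove it
correct in two lemmas.

\subsection{}
Let $y$ be a nonzero point of a \Vor\ cone. Let $S(y)$ be the set of
vertices of the smallest \Vor\ cone containing $y$. There is a unique
expression
\[
y=\sum_{v\in S(y)}\lambda_v(y)\,v,\qquad\lambda_v(y)>0.
\]
Put $\lambda_v(y)=0$ for all other vertices $v$. On any one \Vor\ cone,
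$\lambda_v$ is either a linear coordinate or zero.

Fix a list of representatives for the finitely many $\Gamma$-orbits of
\Vor\ cones, and order the vertices of each. Transport these orders to all
\Vor\ cones by $\Gamma$; this is well defined by \eqref{neat}. The order on
a cone need not agree with the orders on its faces.

\begin{definition}
The \emph{rounding} $r(y)$ is the vertex $v\in S(y)$ for which
$\lambda_v(y)$ is largest. In case of a tie, it is the first such vertex in
the order on $S(y)$.
\end{definition}

By Lemma~\ref{finite}, $r$ is defined at every nonzero rational point of
$\bar C$. Applied entry by entry, it gives a chain map
$r\colon\ch^R_*\to\ch^R_*$ that commutes with $\Gamma$.

As in \cite[\S5]{gm}, we use an oracle that finds the smallest \Vor\ cone
containing a rational point $y$. We take its answer in the form
$\gamma\tau$, with $\tau$ on our list. In practice this is done by \Vor\
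reduction \cite[\S4]{rankone}; in principle one can simply run through the
cones $\gamma\tau$. One call computes $r(y)$. One call also tests whether a
tuple of vertices $(v_0,\dots,v_k)$ is \Vor, since this happens exactly
when all $v_i$ lie in $S(v_0+\dots+v_k)$.

\subsection{}
Let $b(\xx)$ be the average of the entries of a nonempty tuple $\xx$. Put
$y*(x_0,\dots,x_k)=(y,x_0,\dots,x_k)$, and extend linearly to chains $c$.
Then
\begin{equation}\label{cone}
\partial(y*c)=c-y*\partial c.
\end{equation}
\emph{Barycentric subdivision} is the operator $B$ on $\ch^R_*$ that fixes
the empty tuple and is given on the others by
\[
B\xx=b(\xx)*B\partial\xx.
\]
It commutes with $\Gamma$. It is a chain map, because \eqref{cone} and
induction give
$\partial B\xx=B\partial\xx-b(\xx)*B\partial\partial\xx=B\partial\xx$.

\begin{theorem}\label{main}
Let $\xi\in\ch^R_k$ be a relative cycle of any degree $k\ge0$, for example
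a Hecke image of a \Vor\ cycle. The following algorithm terminates.
\begin{enumerate}
\item Put $\eta=\xi$.
\item If $r\eta$ is a \Vor\ chain, output $\xi^V=r\eta$ and stop.
\item Replace $\eta$ by $B\eta$, and go to Step 2.
\end{enumerate}
Its output is a \Vor\ relative cycle homologous to $\xi$, so that
$[\xi^V]=[\xi]$. Consequently the action of every Hecke operator on
$H^i(\Gamma;\Z)$ can be computed, for every $i$.
\end{theorem}

\subsection{}
We show first that $rB^m$ never changes the homology class, and then that
it produces a \Vor\ chain when $m$ is large.

\begin{lemma}\label{homotopy}
Let $\Phi\colon\ch^R_*\to\ch^R_*$ be a chain map that fixes the empty
tuple, commutes with $\Gamma$, and preserves each $\ch_*(W)$. If $\xi$ is a
relative cycle, then $\Phi\xi$ is a relative cycle homologous to $\xi$.
\end{lemma}

\begin{proof}
Define $h\colon\ch^R_k\to\ch^R_{k+1}$ to be zero for $k=-1$, and otherwise
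by
\[
h\xx=b(\xx)*(\Phi\xx-\xx-h\partial\xx).
\]
We claim that $\partial h+h\partial=\Phi-1$. This is clear in degree $-1$.
If it holds in degree $k-1$, then for $\xx$ of degree $k$ the chain in
parentheses has boundary
\[
(\Phi-1-\partial h)\partial\xx=h\partial\partial\xx=0,
\]
and \eqref{cone} gives the claim in degree $k$. By induction, $h$ commutes
with $\Gamma$ and preserves each $\ch_*(W)$, since $W$ is convex. So $\Phi$
and $h$ descend to $\qch^R_*$, where $\Phi\xi-\xi=\partial h\xi$.
\end{proof}

\begin{lemma}\label{small}
For each tuple $\xx=(x_0,\dots,x_k)$, the chain $rB^m\xx$ is \Vor\ for all
sufficiently large $m$.
\end{lemma}

\begin{proof}
The convex hull $Q$ of the $x_i$ is compact and does not contain $0$. By
Lemma~\ref{finite} it is covered by finitely many closed \Vor\ cones. Hence
the $\lambda_v$ are continuous on $Q$, and all but finitely many vanish
there. In particular
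\[
\varepsilon=\min_{y\in Q}\,\max_v\lambda_v(y)>0,
\]
and there is $\delta>0$ such that
$|\lambda_v(y)-\lambda_v(z)|<\varepsilon$ for all $v$ and all $y,z\in Q$
with $\|y-z\|<\delta$. Take $v=r(y)$. Then $\lambda_v(y)\ge\varepsilon$,
so $\lambda_v(z)>0$. That is,
\begin{equation}\label{key}
r(y)\in S(z)\qquad\text{whenever $y,z\in Q$ and $\|y-z\|<\delta$.}
\end{equation}

The entries of a term of $B\xx$ are the averages $b_I$ of the $x_i$ over
nested nonempty index sets $I$. For $I\subsetneq J$ we have
\[
b_J-b_I=\frac{|J\smallsetminus I|}{|J|}\,(b_{J\smallsetminus I}-b_I).
\]
So each application of $B$ multiplies the diameter of a tuple by at most
$k/(k+1)$. For large $m$, every term $(y_0,\dots,y_k)$ of $B^m\xx$
therefore lies in $Q$ and has diameter less than $\delta$. By \eqref{key},
all the $r(y_i)$ belong to $S(y_0)$, so they form a \Vor\ tuple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
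The chain $\xi$ has finitely many terms, so the algorithm stops by
Lemma~\ref{small}. Its output is $rB^m\xi$ for some $m$. Both $B$ and $r$
preserve each $\ch_*(W)$: the first because $W$ is convex, and the second
because $y\in W$ implies $S(y)\subset W$ by \eqref{face}. Thus
Lemma~\ref{homotopy} applies to $\Phi=rB^m$, and $\xi^V$ is a relative
cycle homologous to $\xi$.

To compute $T_g$ on $H^i(\Gamma;\Z)$, use integer linear algebra to find
\Vor\ cycles $\xi_1,\dots,\xi_d$ that generate $H_{N-i}(\qch^V_*)$, together
with the relations among their classes. Apply the algorithm to each
$T_g\xi_a$, and express the class of the output in these generators. By
Proposition~\ref{dictionary}, this gives the matrix of $T_g$.
\end{proof}

\section{The Original Algorithms}

The proof is complete. We end by noting that the same lemmas justify the
two replacement procedures of \cite{gm}, for any of the choices permitted
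there.

\subsection{}
Those procedures use oriented simplices. Since $b(\xx)$ is symmetric in the
entries of $\xx$, the proof of Lemma~\ref{homotopy} applies to oriented
chains as well. It needs $\Phi$ only on the subcomplex spanned by the faces
of the $\Gamma$-translates of the terms of $\xi$. On that subcomplex each
procedure is an equivariant chain map: a subdivision, followed by the
replacement of each ray $\rho$ of the subdivision by a vertex $v(\rho)$.
The homology class is therefore unchanged, provided that $v(\rho)$ lies in
every boundary face containing $\rho$.

\begin{itemize}
\item In \cite[Theorems 4.4, 4.11]{gm} one has $v(\rho)\in S(\rho)$, so the
proviso follows from \eqref{face}. Each cone of the subdivision lies in a
\Vor\ cone, whose vertices include all the $v(\rho)$ concerned. So the
output is \Vor. In their Theorem 4.4 the choices need not be equivariant,
but $\partial\xi$ is at infinity, and the lemma can be applied with the
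trivial group.
\item In \cite[Theorem 5.15]{gm} each ray $\rho_I$ is the barycenter of
rays $\rho_i$, $i\in I$, and $v(\rho_I)\in\bigcap_{i\in I}S(\rho_i)$. The
proviso follows by using \eqref{face} twice. The sets $I$ that occur in one
cone are nested, so they share an index $i$. The chosen vertices all lie in
$S(\rho_i)$, and again the output is \Vor.
\end{itemize}

\subsection{}
The second procedure starts from an equivariant \emph{sufficiently fine}
decomposition. This means that on each cone the sets $S(z)$ have a common
element, as $z$ runs over the generators and the barycenter. By
\eqref{key}, $B^m$ supplies such a decomposition for large $m$.

The paper \cite{gm} also tries to keep its subdivisions small, by avoiding
new rays in the first algorithm and by subdividing relative to a subfan in
the second. We neither use nor reprove the assertions about those devices,
and we make no claim about speed: $B^m$ may turn one tuple into
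$((k+1)!)^m$ terms.

\begin{thebibliography}{99}

\bibitem{ash}
A.~Ash, \emph{Deformation retracts with lowest possible dimension of
arithmetic quotients of self-adjoint homogeneous cones}, Math. Ann.
\textbf{225} (1977), 69--76.

\bibitem{amrt}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.~Tai, \emph{Smooth compactification
of locally symmetric varieties}, Math. Sci. Press, Brookline, Mass., 1975.

\bibitem{ar}
A.~Ash and L.~Rudolph, \emph{The modular symbol and continued fractions in
higher dimensions}, Invent. Math. \textbf{55} (1979), 241--250.

\bibitem{bredon}
G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{ellis}
G.~Ellis, \emph{Introductory computations in the cohomology of arithmetic
groups}, arXiv:2009.00313.

\bibitem{rankone}
P.~E. Gunnells, \emph{Modular symbols for $\Q$-rank one groups and \Vor\
reduction}, J. Number Theory \textbf{75} (1999), 198--219.

\bibitem{below}
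P.~E. Gunnells, \emph{Computing Hecke eigenvalues below the cohomological
dimension}, Experiment. Math. \textbf{9} (2000), 351--367.

\bibitem{gm}
P.~E. Gunnells and M.~McConnell, \emph{Hecke operators and $\Q$-groups
associated to self-adjoint homogeneous cones}, J. Number Theory
\textbf{100} (2003), 46--71; arXiv:math/9811133.

\bibitem{looijenga}
E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite
type}, Compos. Math. \textbf{150} (2014), 1939--1962; arXiv:0908.0165.

\bibitem{manin}
Yu.~I. Manin, \emph{Parabolic points and zeta-functions of modular curves},
Math. USSR Izv. \textbf{6} (1972), no.~1.

\bibitem{mm}
M.~McConnell and R.~MacPherson, \emph{Computing Hecke operators for
arithmetic subgroups of general linear groups}, arXiv:2010.06036.

\bibitem{munkres}
J.~R. Munkres, \emph{Elements of algebraic topology}, Addison-Wesley, 1984.

\end{thebibliography}

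\end{document}
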